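\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fw}{\mathfrak w}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ga}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{\bar\varphi}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Dlog}{Dlog}
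\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Cuspidal subgroups at all levels and all primes]{Cuspidal subgroups associated with Eisenstein series at all levels and all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cuspidal subgroup of $J_0(N)$ associated with an arbitrary Eisenstein eigenform of weight two. There is no hypothesis on $N$, and no prime is inverted. We deduce an explicit list of the Eisenstein maximal ideals of every level and every residual characteristic, which is a strong form of Ribet's conjecture. We also compare the cuspidal subgroup with the index of the Eisenstein ideal. For non-rational series the two agree at every odd prime $\ell$ with $U_\ell E\ne0$. If $U_\ell E=0$, their ratio grows like the square root of the $\ell$-part of the level.
\end{abstract}
\maketitle

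\section{Introduction}

When $N$ is prime, one integer governs the congruences between cusp forms and the Eisenstein series of weight two on $\Ga_0(N)$. Ogg \cite{Ogg} showed that the numerator of $(N-1)/12$ is the order of the cuspidal subgroup of $J_0(N)$, and Mazur \cite{Maz} showed that it is the index of the Eisenstein ideal. For general $N$ there are many Eisenstein eigenforms $E$, and Stevens \cite{St1,St2} associated a subgroup $C(E)$ of the cuspidal subgroup $C_N$ with each of them. One would like the analogue of Ogg's number for every $E$.

Banerjee, Kumar and Majumdar \cite{BKM} found it under two restrictions. Their level is $N=p^kN_2$, where $N_2$ is square-free and its prime factors are $\pm1$ modulo $p^{\lfloor k/2\rfloor}$, and they invert $6N$. In that setting they compute $C(E)$ for non-rational $E$, identify its order with the index of the Eisenstein ideal, and deduce that $C_N[\m]\neq0$ for Eisenstein maximal ideals $\m$ prime to $6N$. We remove both restrictions.

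To state the results, put $q=e^{2\pi iz}$ and $V_dF(z)=F(dz)$. For a primitive Dirichlet character $\vp$, let $E_\vp=\sum_{b,c\ge1}\vp(c)\bp(b)\,b\,q^{bc}$, with the constant $-1/24$ added if $\vp=1$.

\begin{definition}
A \emph{datum} of level $N$ consists of a primitive character $\vp$ of conductor $f$ and square-free integers $M,L,t$. We require that $f,M,L,t$ be pairwise coprime, that $(ft)^2\mid N$, that $fMLt$ have the same prime factors as $N$, and that $Lt>1$ if $\vp=1$. Its Eisenstein series is
\[
E=\prod_{p\mid Mt}\bigl(1-\vp(p)V_p\bigr)\prod_{p\mid Lt}\bigl(1-p\bp(p)V_p\bigr)E_\vp .
\]
\end{definition}

These are the series $E_{\vp,Mt,Lt}$ of \cite{BKM}, and they are all the normalized Eisenstein eigenforms of weight two on $\Ga_0(N)$. The eigenvalue $a_p(E)$ is $\vp(p)+p\bp(p)$ for $p\nmid N$, is $p\bp(p)$ for $p\mid M$, is $\vp(p)$ for $p\mid L$, and is $0$ for $p\mid ft$.

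Let $\cO=\Z[\vp]$. Let $\xi$, of conductor $n$, be the primitive character associated with $\vp^2$, and let $N_0$ be the largest divisor of $N$ prime to $L$. Writing $\tau$ for Gauss sums and $B_{k,\chi}$ for generalized Bernoulli numbers, define a fractional ideal of $\cO$ by
\begin{equation}\label{b}
\fb=\frac{\tau(\bp)^2}{\tau(\bar\xi)}\cdot\frac{B_{2,\bar\xi}}{4n}\cdot\frac{N_0M}{f}\prod_{p\mid fMt}\Bigl(1-\frac{\xi(p)}{p^2}\Bigr)\prod_{p\mid L}\bigl(p-1,\ \xi(p)-1\bigr).
\end{equation}

Suppose that $\vp\ne1$ is injective on $(\Z/f\Z)^\times$. Then $f$ is a power of a prime $\ell$, and there is a unique prime $\lambda_\vp\mid\ell$ of $\cO$ with $\vp(a)\equiv a\pmod{\lambda_\vp}$ for all $a$. We call $E$ \emph{exceptional} if $\vp$ is such a character, $M=t=1$, and no prime factor of $L$ is $1$ modulo $\ell$. Put
\[
\fd=\begin{cases}\lambda_\vp&\text{if $E$ is exceptional,}\\ 2\Z&\text{if $\vp=1$, $Lt$ is prime and $Mt\mid2$,}\\ \cO&\text{otherwise,}\end{cases}
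\qquad\qquad \fc=\fc(E)=\fb\fd\cap\cO .
\]
Let $\T(N)$ be the Hecke algebra of $J_0(N)$, generated by all the $T_m$.

\begin{theorem}\label{A}
For every $N$ and every datum of level $N$,
\[
C(E)\simeq\cO/\fc(E),
\]
with $T_m$ acting as $a_m(E)$. If $\vp\neq1$, then $\fb\fd$ is integral, so that $\fc=\fb\fd$.
\end{theorem}

For the levels of \cite{BKM}, extending scalars from $\cO$ to $\Z[\frac1{6N},\zeta_f,\vp]$ gives their description of $C(E)$. The case $\vp=1$ is due to Yoo \cite{Y1,Y2} and is included because we need it below. For $\vp\ne1$, the method of Stevens \cite{St2}, used by Ren \cite{Ren}, determines $C(E)$ only up to its intersection with the Shimura subgroup. Corollary \ref{shimura} determines that intersection.

A maximal ideal $\m$ of $\T(N)$ is \emph{Eisenstein} if its Galois representation $\rho_\m$ is reducible over the algebraic closure of $\T(N)/\m$. By Theorem \ref{A}, each prime $\lambda\mid\fc(E)$ gives an Eisenstein maximal ideal $\m(E,\lambda)$, the kernel of $T_m\mapsto a_m(E)\bmod\lambda$.

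\begin{theorem}\label{B}
For every $N$, the Eisenstein maximal ideals of $\T(N)$, in all residual characteristics, are exactly the ideals $\m(E,\lambda)$ with $E$ of level $N$ and $\lambda\mid\fc(E)$. In particular, for each such $\m$ there is an eigenform $E$ with $C(E)[\m]\neq0$.
\end{theorem}

Ribet conjectured that $C_N[\m]\ne0$ for square-free $N$, and Yoo proved this \cite{Y1}. Yoo \cite{Y2} also treated rational $\m$ of odd characteristic $\ell$ with $\ell^2\nmid N$, and Ren \cite{Ren} treated odd $N$ and $\ell\nmid6N$. Theorem \ref{B} contains this non-vanishing, and it decides by a Bernoulli number which congruences occur. Reducible representations of level $\ell^2$ in characteristic $\ell$ were studied by Gross and Lubin \cite{GL}.

Finally, define the \emph{index} $\fj=\fj(E)$ by $(\T(N)\otimes\cO)/(T_m-a_m(E))_{m\geq 1}=\cO/\fj$. Theorem \ref{A} gives $\fj\subseteq\fc$, and by \cite{BKM} one might expect equality at all primes. This is false.

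\begin{theorem}\label{C}
Let $\vp\neq1$. Let $v$ be a valuation of $\cO$ above $\ell$, with $v(\ell)=1$, and put $r=v(N)$ and $s=v(f)$.
\begin{enumerate}
\item If $\ell\nmid ft$, then $v(\fj)=v(\fc)$, unless $\ell=2$ and $2\mid M$. In that case $0\le v(\fj)-v(\fc)\le1$, and the difference can be positive.
\item If $\ell$ is odd and $\ell\mid ft$, then $\bigl|v(\fj)-v(\fb)-\frac{r-s}2\bigr|<3$.
\item In \textup{(2)}, suppose that $s\le1$. If $s=1$, write the $\ell$-component of $\vp$ as $\omega^i$, where $\omega$ is the Teichm\"uller character for $v$ and $1\le i\le\ell-2$. If $s=0$, put $i=\frac{\ell-1}2$. Let $Y=\frac r2-\frac{2i}{\ell-1}$. Then
\[
\lceil Y\rceil\ \le\ v(\fj)-v(\fb)\ \le\ \Bigl\lfloor Y+\frac2{\ell-1}\Bigr\rfloor+1 .
\]
The two bounds coincide unless $(\ell-1)Y\equiv0,-1,-2\pmod{\ell-1}$.
\end{enumerate}
\end{theorem}

Theorems \ref{A} and \ref{B} have no excluded cases. Theorem \ref{C} falls short of a complete formula for $\fj$: it leaves a bounded ambiguity in the cases indicated, and it does not treat $\ell=2$ when $2\mid ft$.

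We prove Theorem \ref{A} by writing $E$ as a logarithmic derivative of Siegel units and applying Shimura's reciprocity law. The interpretation of periods by modular units goes back to Stevens; see also Ribet and Wake \cite{RW}. The use of bounded denominators for roots of units comes from Kubert and Lang \cite{KL}. Related tools appear in the recent proof of the generalized Ogg conjecture by Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ}. For $\ell\nmid fMt$, Theorem \ref{C} follows Mazur's $q$-expansion argument. For $\ell\mid ft$, we multiply by a theta series, lower the level with $U_\ell$, and apply an estimate of Deligne and Rapoport.

\section{Boundary of the Eisenstein series}

We write $e(x)=e^{2\pi ix}$, $\zeta_m=e(1/m)$, and $\nu_p$ for the $p$-adic valuation. Let $F$ be a form of weight $k$ that is holomorphic at the cusp $x=u/c$, written in lowest terms. Put
\[
F^*(x)=\lim_{y\to0^+}y^kF(x+iy).
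\]
The constant term of $F$ at $x$ is $(-ic)^kF^*(x)$, and
\begin{equation}\label{UV}
(V_dF)^*(x)=d^{-k}F^*(dx),\qquad (U_pF)^*(x)=p^{k-1}\sum_{j\bmod p}F^*\Bigl(\frac{x+j}p\Bigr).
\end{equation}
For $F$ of weight two on $\Ga_0(N)$, the residue $\delta_x(F)$ of $2\pi iF\,dz$ at $x$ is the constant term times the width $N/\gcd(N,c^2)$. Put $\delta(F)=\sum_x\delta_x(F)[x]$, and let $R(F)$ be the group generated by the residues.

The first assertion below recovers the computations of \cite{St2,BKM}.

\begin{proposition}\label{boundary}
The constant term of $E$ at $u/c$ is zero unless $f\mid c$. If $f\mid c$, it is
\[
\beta\,\vp(uc/f)\prod_{p\mid MLt}\gamma_p,\qquad \beta=-\frac{f\,\tau(\bp)}{4n\,\tau(\bar\xi)}B_{2,\bar\xi}\prod_{p\mid f}w_p ,
\]
where $w_p=1-\xi(p)p^{-2}$ and $\gamma_p$ is given by the table
\[
\begin{array}{c|ccc}
&\nu_p(c)=0&\nu_p(c)=1&\nu_p(c)\ge2\\\hline
p\mid M&w_p&0&0\\
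p\mid L&1-p^{-1}&1-p\bar\xi(p)&1-p\bar\xi(p)\\
p\mid t&(1-p^{-1})w_p&-p\bar\xi(p)w_p&0
\end{array}
\]
Moreover, $Mt\,\tau(\bp)\,R(E)=\fb$.
\end{proposition}

\begin{proof}
The mean value $\mu(x)$ of $b\mapsto\bp(b)e(bx)$ is $f^{-1}\tau(\bp)\vp(fx)$ if $fx\in\Z$, and is $0$ otherwise. By dominated convergence,
\[
E_\vp^*(x)=\frac1{4\pi^2}\sum_{d\ge1}\frac{\vp(d)\mu(dx)}{d^2}.
\]
For $x=u/c$ this vanishes unless $f\mid c$, and then it equals $(2\pi c)^{-2}f\tau(\bp)\vp(uc/f)L(2,\vp^2)$. Since $L(2,\xi)=\pi^2B_{2,\bar\xi}/(n\tau(\bar\xi))$, the constant term of $E_\vp$ is $\beta\vp(uc/f)$. The table now follows from \eqref{UV}.

As $u$ varies, the values $\vp(u)$ span $\cO$. So $R(E)$ is $\beta$ times a product of local ideals, obtained by multiplying by the widths. With $r=\nu_p(N)$, these are $(p^{r-2\nu_p(f)})$ for $p\mid f$, $(p^rw_p)$ for $p\mid M$, and $(p^{r-1}w_p)$ for $p\mid t$. For $p\mid L$ the local ideal is
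\[
\bigl(p^{r-1}(p-1),\ p-\xi(p)\bigr)=\bigl(p-1,\ \xi(p)-1\bigr).
\]
This gives \eqref{b}.
\end{proof}

\section{The cuspidal subgroup associated with an Eisenstein series}

Following Stevens, $C(E)$ is the group of classes of the divisors $\phi(\delta(E))$, for $\phi\in\operatorname{Hom}(R(E),\Z)$. We let $\T(N)$ act on $J_0(N)$ so that $\delta$ is equivariant. The other usual action is conjugate to this one by the Atkin--Lehner involution, which preserves $C_N$.

Rescaling $E$ does not change $C(E)$, so we work with $\cE=Mt\,\tau(\bp)E$, whose residues generate $\fb$. Put
\[
\per(\gamma)=\int_z^{\gamma z}\cE(w)\,dw,\qquad P=\per(\Ga_0(N))\supseteq\fb .
\]
Let $K=\Q(\vp)$. For a lattice $X\subset K$, let $X^\vee$ be the group of linear maps $\phi:K\to\Q$ with $\phi(X)\subseteq\Z$. Until \S\ref{proofA} we assume that $\vp\neq1$.

\subsection{Modular units}
Let $\cG$ be the torsion-free multiplicative group $1+q\Z[\zeta_f][[q]]$. Let $[d]$ be its endomorphism $u(q)\mapsto u(q^d)$, and let $\Dlog u=qu'/u$. For $x\in(\Z/f\Z)^\times$ put
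\[
g_x=\prod_{b\ge1,\ (b,f)=1}\bigl(1-\zeta_f^{\,x/b}q^b\bigr)\in\cG ,
\]
where $x/b$ is computed modulo $f$.

Up to a constant and a power of $q$ independent of $x$, this is the product of the Siegel functions $g_{(b/f,\,b'/f)}(fz)$ over the pairs $\pm(b,b')$ modulo $f$ with $bb'\equiv x$. The map $z\mapsto fz$ conjugates $\Ga_0(f^2)$ to the group of matrices that are diagonal modulo $f$, and these permute the pairs. By the transformation law of Siegel functions \cite[Ch.~2]{KL}, $g_x/g_1$ is therefore a modular unit for some congruence subgroup, and a power of it is invariant under $\Ga_0(f^2)$.

In $\cG\otimes\cO$, written additively, define
\[
\mathbf u=-\sum_xg_x\otimes\bp(x),\qquad
\mathbf e=\prod_{p\mid Mt}\bigl(p-\vp(p)[p]\bigr)\prod_{p\mid Lt}\bigl(1-\bp(p)[p]\bigr)\mathbf u .
\]
We may replace $g_x$ by $g_x/g_1$ here, since $\sum\bp(x)=0$. Expanding the logarithm gives $\Dlog\mathbf u=\tau(\bp)E_\vp$, and hence $\Dlog\mathbf e=\cE$. In particular $P$ is a lattice in $K$.

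For a linear map $\phi:K\to\Q$, put $u_\phi=(1\otimes\phi)\mathbf e$. This is a product of rational powers of modular units. We regard it both as a series in $1+q\Q(\zeta_f)[[q]]$ and as a holomorphic function on the upper half-plane. It satisfies
\begin{equation}\label{char}
u_\phi(\gamma z)=e\bigl(\phi(\per\gamma)\bigr)\,u_\phi(z)\qquad(\gamma\in\Ga_0(N)),
\end{equation}
and its divisor is $\phi(\delta(\cE))$. For $\phi\in\fb^\vee$, this divisor is thus principal if and only if $\phi\in P^\vee$. We obtain Stevens' duality
\begin{equation}\label{dual}
C(E)\simeq\fb^\vee/P^\vee .
\end{equation}
The automorphism $\sigma_a:\zeta_f\mapsto\zeta_f^a$ sends $g_x$ to $g_{ax}$. Therefore
\begin{equation}\label{gal}
\sigma_a(u_\phi)=u_{\phi(\vp(a)\,\cdot\,)} .
\end{equation}

\begin{lemma}\label{primitive}
The lattice $P$ is a fractional ideal of $\cO$ containing $\cO$. The same holds for $\per(\Ga_1(N))$.
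\end{lemma}

\begin{proof}
The argument is the same for both groups. The Galois action on $q$-expansions preserves modular functions on the group. By \eqref{gal}, $P^\vee$ is an $\cO$-module, and hence so is $P$.

Let $\phi\in P^\vee$. Then $u_\phi$ has bounded denominators \cite[Theorem 3.52]{Sh}, and a power of it lies in $\cG$. The Gauss norms are multiplicative on bounded series, so $u_\phi\in\cG$. Thus $\mathbf e\in\cG\otimes P$, and by flatness $\mathbf e\in\cG\otimes(P\cap\cO)$. It remains to show that $\mathbf e$ is non-zero in $\cG\otimes\F$, where $\F=\cO/\lambda$, for each prime $\lambda$ of $\cO$.

Let $\ell$ be the characteristic of $\F$. Put $j=\max(\nu_\ell(f)-1,0)$ and $f_0=f/\ell^j$. Modulo $\lambda$, the character $\bp$ factors through $(\Z/f_0\Z)^\times$. Also
\[
\prod_{x\equiv x_0\ (f_0)}\bigl(1-\zeta_f^{\,x/b}q^b\bigr)=1-\zeta_{f_0}^{\,x_0/b}q^{b\ell^j}.
\]
So $\mathbf u=[\ell^j]\mathbf u_0$ in $\cG\otimes\F$, where the coefficient of $q$ in $\mathbf u_0$ is
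\[
\alpha=\sum_{x\in(\Z/f_0\Z)^\times}\zeta_{f_0}^x\otimes\bp(x)\in\Z[\zeta_{f_0}]\otimes\F\subseteq\Z[\zeta_f]\otimes\F .
\]
Up to a Galois automorphism, $\alpha$ is the tensor product of the analogous sums for the $\ell$-part and the prime-to-$\ell$ part of $f_0$. The first is non-zero because the primitive $\ell$-th roots of unity are a basis of $\Z[\zeta_\ell]$. The second is non-zero because it specializes to a primitive Gauss sum of conductor prime to $\ell$. Hence $\alpha\ne0$.

If $\ell\mid Mt$, the factor $\ell-\vp(\ell)[\ell]$ acts on $\cG\otimes\F$ as $-\vp(\ell)[\ell]$. Every other factor in the definition of $\mathbf e$ multiplies the coefficient of $q$ by a non-zero scalar. Therefore $\mathbf e=[\ell^{j'}]\mathbf e_0$ for some $j'$ and some $\mathbf e_0\ne0$. Finally, $[\ell]$ is injective on $\cG\otimes\F$ because $\cG/[\ell]\cG$ is torsion-free.
\end{proof}

\subsection{The periods}
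Choose an even multiple $Q$ of $N$ such that all the units $[d](g_x/g_1)$ with $df^2\mid N$ have level $Q$. Let $\fw\subseteq\cO$ be the ideal generated by the numbers $a-\vp(a)$ with $(a,Q)=1$. Put
\[
\Lambda=\tfrac12B_{1,\bp}^{\,2}\prod_{p\mid Mt}\bigl(p-\vp(p)\bigr)\prod_{p\mid Lt}\bigl(1-\bp(p)\bigr).
\]

\begin{proposition}\label{periods}
If $\gamma\equiv\diag(a,a^{-1})\pmod Q$, then $\per(\gamma)\equiv(a\bp(a)-1)\Lambda\pmod{\cO}$. Moreover, $P=\cO+\fw\Lambda$.
\end{proposition}

\begin{proof}
By Proposition \ref{boundary}, $\cE$ vanishes at the cusps $0$ and $\infty$. So
\[
\int_{i\infty}^0\cE\,dz=\frac{L(\cE,1)}{2\pi i}=\Lambda .
\]
Indeed, $L(E_\vp,1)=L(1,\vp)L(0,\bp)$ and $L(0,\bp)=-B_{1,\bp}$, which is zero for even $\vp$. For odd $\vp$ we have $\tau(\bp)L(1,\vp)=-\pi iB_{1,\bp}$.

The formula for $\Lambda$ is compatible with conjugation of $\vp$. Writing $\phi$ as $\operatorname{Tr}_{K/\Q}(\alpha\,\cdot\,)$, we conclude that the value of $u_\phi$ at the cusp $0$ is the root of unity $e(\phi(\Lambda))$.

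Let $\phi\in\cO^\vee$, so that $u_\phi$ has level $Q$. By \cite[Theorem 6.6, Proposition 6.9]{Sh}, the group $\mathrm{GL}_2(\Z/Q\Z)$ acts on the right on the modular functions of level $Q$ over $\Q(\zeta_Q)$. The subgroup $\mathrm{SL}_2$ acts by composition, and $\diag(1,a)$ acts as $\sigma_a$ on expansions at $\infty$. Hence $\diag(a,1)$ acts as $\sigma_a$ on expansions at $0$. Since $\gamma\equiv\diag(1,a^{-1})\diag(a,1)$, equation \eqref{gal} gives
\[
(u_\phi\circ\gamma)(0)=\sigma_a\bigl(e(\phi(\bp(a)\Lambda))\bigr)=e\bigl(\phi(a\bp(a)\Lambda)\bigr).
\]
Comparison with \eqref{char}, for all $\phi\in\cO^\vee$, proves the first assertion.

The homomorphism $\per\bmod\cO$ factors through the image of $\Ga_0(N)$ modulo $Q$. This image is generated by the diagonal matrices together with $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$. The periods of the last two are residues at $\infty$ and $0$, and so vanish. The second assertion now follows from Lemma \ref{primitive}.
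\end{proof}

\begin{lemma}\label{bern}
We have $\cO+\fw\Lambda=\fd^{-1}$.
\end{lemma}

\begin{proof}
We may assume that $\vp$ is odd. Put $B=B_{1,\bp}=f^{-1}\sum_{0<x<f}\bp(x)x$. For odd $a$ prime to $f$,
\[
\bigl(a-\vp(a)\bigr)\frac B2=\sum_{0<x<f/2}\bp(x)\Bigl(\Bigl\lfloor\frac{ax}f\Bigr\rfloor-\frac{a-1}2\Bigr)\in\cO .
\]
Thus $\fw B/2\subseteq\cO$, and $\fw\Lambda$ is integral at every prime where $B$ is integral.

Suppose that $f=f_1f_2$ with $f_1,f_2>1$ coprime. Grouping the terms of $\sum\bp(x)x$ by their classes modulo $f_1$, and then modulo $f_2$, shows that $B\in\cO$. So we may assume that $f=\ell^s$, and we need only consider primes $\lambda\mid\ell$.

Let $\ell$ be odd. Choose a primitive root $a$ modulo $\ell^2$ prime to $Q$, and put $w=\ell^{s-1}(\ell-1)$. Then
\[
fB\equiv\sum_{j=0}^{w-1}\bigl(a\bp(a)\bigr)^j=\frac{a^w-1}{a\bp(a)-1}\pmod f,\qquad\nu_\ell(a^w-1)=s .
\]
Hence $B$ is integral at $\lambda$ unless $\vp(a)\equiv a\pmod\lambda$. This congruence means that $\vp$ is injective and $\lambda=\lambda_\vp$. When it holds, $a-\vp(a)$ is a uniformizer at $\lambda$, so that locally $\fw=\lambda$ and $(B)=\lambda^{-1}$. Then $\fw\Lambda$ is locally $\lambda^{-1}$ times the Euler factors in $\Lambda$. The factor $p-\vp(p)$ always lies in $\lambda$, and $1-\bp(p)$ lies in $\lambda$ exactly when $p\equiv1\pmod\ell$. This proves the lemma for odd $\ell$.

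If $f=4$, then $B=-1/2$ and locally $\fw=(4)$, and the same conclusion follows. If $f=2^s$ with $s\geq3$, take $a\equiv1+f/2\pmod f$. Then $a-\vp(a)\equiv2\pmod4$, so $B$ is integral at $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{proofA}
If $\vp\ne1$, we have shown that $P=\fd^{-1}$. Since $\fb\subseteq P$, the ideal $\fb\fd$ is integral, and \eqref{dual} gives $C(E)\simeq\cO/\fb\fd$. The statement about $T_m$ follows from the equivariance of $\delta$.

If $\vp=1$, then $\cE=\Dlog\prod_d\eta(dz)^{\rho_d}$, where
\[
\sum_d\rho_d[d]=-\prod_{p\mid Mt}(p-[p])\prod_{p\mid Lt}(1-[p]).
\]
The $\rho_d$ have sum $0$ and greatest common divisor $1$. By Ligozat's criterion \cite[\S3.2]{Lig}, in the form used in \cite{Y2}, a rational power $\prod\eta(dz)^{x\rho_d}$ is a function on $X_0(N)$ if and only if its exponents and its orders at the cusps are integers and $\prod d^{x\rho_d}$ is a rational square.

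The product $\prod d^{\rho_d}$ equals $1$ unless $Lt$ is prime. In that case it is the power of $Lt$ with exponent $\pm\prod_{p\mid Mt}(p-1)$. It is therefore a non-square exactly when $\fd=2\Z$. Hence $P=\fd^{-1}+\fb$, and $C(E)\simeq\fb^\vee/P^\vee\simeq\Z/(\fb\fd\cap\Z)$. \qed

\begin{corollary}\label{shimura}
Let $\vp\ne1$, and let $\Sigma_N$ be the kernel of $J_0(N)\to J_1(N)$. Then $C(E)\cap\Sigma_N$ has order $\ell$ if $E$ is exceptional, $\ell\mid f$ and $\fb\subseteq\cO$. Otherwise it is trivial.
\end{corollary}

\begin{proof}
For $a\equiv1\pmod N$, the number $(a\bp(a)-1)\Lambda$ lies in $\fd^{-1}\cap N\Lambda\cO$. This is contained in $\cO$, by the valuations found in Lemma \ref{bern}. So $\per(\Ga_1(N))=\cO$, by Lemma \ref{primitive} and the proof of Proposition \ref{periods}. By \eqref{char}, the intersection is $(\fb+\cO)^\vee/P^\vee$, which is dual to $\fd^{-1}/(\fb+\cO)$.
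\end{proof}

\section{The index of the Eisenstein ideal}

Fix an identification $\mathbb C\simeq\overline\Q_\ell$ inducing $v$, and put $r=\nu_\ell(N)$. A form is \emph{integral} if its coefficients at $\infty$ are integers of a finite extension of $\Q_\ell$.

The ideal $\fj$ is generated by the numbers $\sum b_ma_m(E)$, where $\sum b_mT_m=0$ runs over the $\Z$-linear relations in $\T(N)$. It is non-zero by the Ramanujan bound. By the duality between $\T(N)$ and cusp forms, it is the smallest ideal modulo which $\sum_{m\ge1}a_m(E)q^m$ is congruent to a cusp form $g$ with coefficients in $\cO$. Choose such a $g$, choose $j\in\cO$ with $v(j)=v(\fj)$, and put
\[
F=(E-g)/j .
\]
If $\vp\ne1$ or $Mt>1$, then $a_0(E)=0$ and $F$ is integral. We can then write $F=\sum\alpha_iF_i$, where the $\alpha_i$ are a $\Z_\ell$-basis of the completion of $\cO$ at $v$, and the $F_i$ are forms with coefficients in $\Z_\ell$.

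\subsection{Integrality at the cusps}
Call a cusp $u/c$ \emph{near} if $\ell\mid c$, and \emph{far} otherwise. The next lemma is a variant of \cite[VII.3.20]{DR}. Weakly holomorphic means that poles are allowed at cusps only.

\begin{lemma}\label{max}
Let $H$ be an integral weakly holomorphic form of integer weight $k$ on $\Ga_0(\ell)\cap\Ga(Q)$, where $\ell\nmid Q$.
\begin{enumerate}
\item The expansions of $H$ at the near cusps are integral.
\item If $H$ is holomorphic at the far cusps, its constant terms there have valuation at least $-k\ell/(\ell-1)$. The inequality is strict if one of these constant terms is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Q\ge3$. By \cite{DR}, the modular curve has a regular model over $W=\Z_\ell[\zeta_Q]$ whose special fibre is the union of two smooth curves $C_\infty$ and $C_0$, crossing transversally. The cusps are sections. The near ones meet only $C_\infty$, and the far ones meet only $C_0$. The expansion at any near cusp detects the order of a function along $C_\infty$. Applying this to the components of $H^{12}/\Delta^k$ in a $W$-basis of its coefficient ring proves (1).

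For (2), put $h=H^{12(\ell-1)}\bigl(\Delta(z)/\Delta(\ell z)^\ell\bigr)^k$. At each far cusp, $\Delta(\ell z)^\ell/\Delta(z)$ has a non-zero constant term of valuation $-12\ell$. So we must show that the values of $h$ at the far cusps are integral, and have positive valuation if one of them is zero.

Decomposing in a basis again, we may assume that $h$ has coefficients in $W$. Write $\operatorname{div}h=n_\infty C_\infty+n_0C_0+D$ with $D$ horizontal. The polar part of $D$ does not meet $C_0$, and
\[
0=\operatorname{div}h\cdot C_0=(n_\infty-n_0)\,C_\infty\cdot C_0+D\cdot C_0 .
\]
Hence $n_0\ge n_\infty\ge0$, and $n_0>n_\infty$ if $h$ vanishes at a far cusp.
\end{proof}

\subsection{Primes not dividing $ft$}

\begin{proposition}\label{ordinary}
If $\ell\nmid fMt$, and $\vp\ne1$ or $Mt>1$, then $v(\fj)\le v(\fb)$.
\end{proposition}

\begin{proof}
Lemma \ref{max} applies to $U_\ell^{r-1}F$ if $r\geq1$, and to $F$ if $r=0$. The constant terms of this form are a unit times those of $E/j$. By Proposition \ref{boundary}, their least valuation at the near cusps is $v(\fb)-v(\fj)$.
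\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
We have $v(\fj)\ge v(\fc)=v(\fb)$, so only the case $\ell\mid M$ remains. In that case the constant terms of $U_\ell^{r-1}F$ are $(\ell\bp(\ell))^{r-1}$ times those of $E/j$. By Proposition \ref{boundary}, their least valuation is $v(\fb)-v(\fj)-2$, and it is attained at a far cusp.

Since $\vp\ne1$, the form $U_\ell^{r-1}F$ vanishes at the rational cusp $0$, and hence so does each $U_\ell^{r-1}F_i$. The constant terms of $U_\ell^{r-1}F_i$ lie in an unramified extension of $\Q_\ell$. By Lemma \ref{max}, their valuations are integers greater than $-2\ell/(\ell-1)$. They are thus at least $-2$ if $\ell$ is odd, and at least $-3$ if $\ell=2$. Example \ref{ex29} shows that $v(\fj)>v(\fc)$ can occur.
\end{proof}

\subsection{Odd primes dividing $ft$}\label{twist}
Let $\kappa$ be the Legendre symbol modulo $\ell$. Suppose that $\ell\mid t$. Twisting by $\kappa$ preserves $S_2(\Ga_0(N))$, and it replaces $(\vp,t)$ by $(\vp\kappa,t/\ell)$. This changes neither $\fj$ nor $\fb$. We may therefore assume that $s=\nu_\ell(f)\ge1$. Let $\vp_\ell$ be the $\ell$-component of $\vp$.

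We bound $\fj$ from one side with $F$, and from the other side with the following functions.

\begin{lemma}\label{functions}
The ideal $\fj$ is generated by numbers $\sum_{x\ne\infty}h(x)\delta_x(E)$, where $h$ is an integral function on $X_0(N)$, defined over $\Q$, whose only pole is $\infty$.
\end{lemma}

\begin{proof}
Let $\sum b_mT_m=0$. By Serre duality there is a function $h=\sum b_mq^{-m}+O(q)$ over $\Q$ that is regular away from $\infty$. The residue theorem gives $\sum b_ma_m(E)=-\sum_{x\neq\infty}h(x)\delta_x(E)$.

Suppose that $h$ is not integral. Then some $h_1=\ell^\mu h$ with $\mu\geq1$ reduces to a non-zero element of $q\F_\ell[[q]]$. The function $U_\ell^{r-1}(h_1^{\ell^{r-1}})$ has the same reduction. It has level $N/\ell^{r-1}$, and its only pole is $\infty$. In the proof of Lemma \ref{max} it has $n_0\ge0$, so its restriction to $C_\infty$ is regular away from the cusps above $\infty$. It is regular at those cusps too, by its expansion. Hence the restriction is constant, a contradiction.
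\end{proof}

Call a form $H$ of weight $k\in\frac12\Z$ \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item It is integral and weakly holomorphic on $\Ga_0(\ell^r)\cap\Ga_1(Q)$ for some $Q$ prime to $\ell$, with a character modulo $\ell$.
\item It is holomorphic at all cusps $u/c$ with $\ell^r\nmid c$.
\end{itemize}
Half-integral weight is understood as in \cite{Sh2}. Admissibility is preserved by products, and by translations $z\mapsto z+x$ with $x\in\Z_{(\ell)}$.

If $H$ is admissible, then $U_\ell^{r-1}H$ has level $\ell Q$ and is holomorphic at the far cusps. In half-integral weight this follows from the case of integral weight after multiplying by $\sum_aq^{\ell^ra^2}$. Apply Lemma \ref{max} to $(U_\ell^{r-1}H)^{2(\ell-1)}$ at the cusp $0$. Using \eqref{UV}, we get
\begin{equation}\label{key}
v\Bigl(\sum_{y\in\ell^{1-r}\Z/\Z}H^*(y)\Bigr)\ \ge\ r(1-k)-1-\frac k{\ell-1}.
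\end{equation}
For a character $\chi$ modulo $\ell^s$, put
\[
S_\chi(H)=\sum_{u\in(\Z/\ell^s\Z)^\times}\bar\chi(u)H^*(u/\ell^s).
\]

\begin{lemma}\label{theta}
Let $\chi$ be primitive modulo $\ell^s$, and let $H$ be admissible of integer weight $k$ with trivial character.
\begin{enumerate}
\item If $s=1$, then $v(S_\chi(H))+v(\tau(\chi))\ge r(\frac12-k)-\frac{2k+1}{2(\ell-1)}$.
\item If $s\ge2$, then $v(S_\chi(H))\ge r(\frac12-k)-1-\frac{2k+3}{2(\ell-1)}$.
\item In \textup{(2)}, suppose that $H^*$, restricted to $\ell^{1-r}\Z$, is supported on $\ell^{-s}\Z$, and that $H^*(u/\ell^s)$ is a constant multiple of $\chi(u)$. Then the bound may be increased by $s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_0>0$ be a non-residue modulo $\ell$. For any character $\chi$ modulo $\ell^s$, put
\[
\vartheta_\chi=\sum_{d\in\{1,d_0\}}\sqrt{2d}\ \sum_{a\in\Z}\chi(da^2)q^{da^2}.
\]
This is a form of weight $1/2$ on $\Ga_0(\ell^{2s})\cap\Ga_1(4d_0)$ with character $\chi^2$ \cite[\S2]{Sh2}. For $y\in\Z[1/\ell]$, the number $\vartheta_\chi^*(y)$ is twice the mean value of $b\mapsto\chi(b)e(by)$. For primitive $\chi$, this gives
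\[
\sum_yH^*(y)\vartheta_\chi^*(y)=2\ell^{-s}\tau(\chi)S_\chi(H).
\]
Part (1) is now \eqref{key} for $H\vartheta_\chi$.

For $s\ge2$ we must cancel the character $\chi^2$. Choose $x_0\in\Z_{(\ell)}$ with $1<\ell^sx_0<2$. For an even character $\psi$ modulo $\ell^s$, let $\Psi(d)=\psi(d)\bigl(e(dx_0)-e(-dx_0)\bigr)$, and put
\[
G_\psi=\tfrac12L(0,\Psi)+\sum_{d,d'\ge1}\Psi(d)q^{dd'} .
\]
This is an Eisenstein series of weight one on $\Ga_0(\ell^s)\cap\Ga_1(Q)$ with character $\psi$, where $Q$ is the denominator of $x_0$. We can write $G_\psi=\sum_u\psi(u)G_{(u)}$, where the $q$-series $G_{(u)}$ do not depend on $\psi$. They are integral, because $1-e(\ell^sx_0)$ is a unit.

For primitive $\psi$, let $B_1(x)=x-\lfloor x\rfloor-\frac12$. Fourier expansion gives
\[
G_\psi^*(0)=\frac{L(1,\Psi)}{2\pi}=\frac{-i}{\tau(\bar\psi)}\sum_u\bar\psi(u)B_1\Bigl(\frac u{\ell^s}+x_0\Bigr)=\frac i{\tau(\bar\psi)} .
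\]
For the last step, note that $\sum\bar\psi(u)=\sum\bar\psi(u)u=0$ over $0<u<\ell^s$, and that $u/\ell^s+x_0>1$ only for $u=\ell^s-1$.

The form $\Theta_\chi=\vartheta_\chi(z)\,G_{\bar\chi^2}(\ell^{r-s}z)$ is admissible of weight $3/2$. If $\chi$ is primitive, so is $\chi^2$, and the Gauss sums of both have valuation $s/2$. Since $r-s\geq s$, we find that $\sum_yH^*(y)\Theta^*_\chi(y)$ has valuation $v(S_\chi(H))-r$. Part (2) is \eqref{key} for $H\Theta_\chi$.

By orthogonality of characters, the average of $\Theta_{\chi'}$ over all $\chi'$ modulo $\ell^s$ is still integral. Under the hypothesis of (3), only $\chi'=\chi$ contributes to the sum in \eqref{key}. The number of characters has valuation $s-1$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2) and (3)]
By Proposition \ref{boundary}, the cusps at which $E$ has a non-zero residue are represented by numbers $x+u/\ell^s$. Here $x$ runs over a finite subset of $\Z_{(\ell)}$, and $u$ runs over $(\Z/\ell^s\Z)^\times$. For fixed $x$ the residue is proportional to $\vp_\ell(u)$, and the width has valuation $r-2s$.

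Put $\sigma=v(\tau(\bp_\ell))$ and $D=v(\fj)-v(\fb)$. The least valuation of a residue of $E$ is $v(\fb)-\sigma$. Lemma \ref{functions} gives
\begin{equation}\label{low}
D\ \ge\ \min_{h,x}\,v\bigl(S_{\bp_\ell}(h(z+x))\bigr)-\sigma .
\end{equation}
For an $x$ at which the least valuation is attained, we also have
\begin{equation}\label{up}
v\bigl(S_{\vp_\ell}(F(z+x))\bigr)=-D-\sigma-r+s-1 .
\end{equation}

If $s\ge2$, then $\sigma=s/2$. Apply Lemma \ref{theta}(2) with $k=0$ to \eqref{low}, and Lemma \ref{theta}(3) with $k=2$ to \eqref{up}. This gives
\[
-1-\frac3{2(\ell-1)}\ \le\ D-\frac{r-s}2\ \le\ 1+\frac7{2(\ell-1)} ,
\]
which proves (2) in this case.

If $s=1$, then $\sigma=i/(\ell-1)$ by Stickelberger's theorem. Let $H$ be $h(z+x)$ or $F_i(z+x)$. An element of the inertia group with cyclotomic character $a$ sends the cusp $x+u/\ell$ to $x+a^{-1}u/\ell$ \cite[Theorem 1.3.1]{St1}. It therefore multiplies both $S_\chi(H)$ and $\tau(\chi)$ by $\bar\chi(a)$. So $v(S_\chi(H))\equiv v(\tau(\chi))\pmod\Z$ when $S_\chi(H)\neq0$, and we may round the bound of Lemma \ref{theta}(1).

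In \eqref{low} we have $v(\tau(\chi))=\sigma$, and we get $D\ge\lceil Y-\frac1{2(\ell-1)}\rceil$. In \eqref{up} we have $v(\tau(\chi))=1-\sigma$, and we get $D\le\lfloor Y+1+\frac5{2(\ell-1)}\rfloor$. Since $(\ell-1)Y\in\Z$, this is (3). It implies (2) for $s\le1$.
\end{proof}

\section{Ribet's conjecture and the classification of Eisenstein maximal ideals}

Let $\m$ be an Eisenstein maximal ideal of residual characteristic $\ell$, and keep the notation $v$, $r$, $\omega$, $\kappa$. Embed $\T(N)/\m$ in the residue field of $v$, and let $a_m$ be the image of $T_m$. We say that a datum \emph{fits} if $a_m(E)$ reduces to $a_m$ for all $m\ge1$. A fitting datum has $v(\fj)>0$. To prove Theorem \ref{B}, we must find one with $v(\fc)>0$. It is enough that $v(\fb)>0$.

Lift $(a_m)$ to a cuspidal eigenform, and write $\rho_\m=\epsilon\oplus\epsilon^{-1}\omega$. We use the following standard facts. The first follows from the theory of newforms and Carayol's theorem \cite{Car}. For the second, see \cite[Theorems 2.5 and 2.6]{Ed} and \cite[Theorem 2.1.4]{Wi}.
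\begin{enumerate}
\item[(i)] Let $p\ne\ell$. Then $2\nu_p(\operatorname{cond}\epsilon)\le\nu_p(N)$. If $p\mid N$, then either $a_p=0$ and $p^2\mid N$, or $\epsilon$ is unramified at $p$ and $a_p\in\{\epsilon(p),p\epsilon(p)^{-1}\}$.
\item[(ii)] If $a_\ell\ne0$, the two characters can be labelled so that $\epsilon$ is unramified at $\ell$ and $a_\ell=\epsilon(\ell)$. If $r=0$, then $a_\ell\ne0$. If $r=1$ and $a_\ell=0$, the eigenform is old at $\ell$.
\end{enumerate}
Unless stated otherwise, $\vp$ is the Teichm\"uller lift of $\epsilon$. By (i), each prime $p\mid N$ with $p\nmid f\ell$ can be placed in $t$, $L$ or $M$, according as $a_p$ is $0$, $\epsilon(p)$ or $p\epsilon(p)^{-1}$. For $\vp=1$, formula \eqref{b} reads
\[
\fb=\frac1{24}\prod_{p\mid M}p^{\nu_p(N)-1}(p^2-1)\prod_{p\mid t}p^{\nu_p(N)-2}(p^2-1)\prod_{p\mid L}(p-1).
\]

\subsection{The case $a_\ell\ne0$}\label{case1}
Place $\ell$ in $L$ if $\ell\mid N$. If $\epsilon\ne1$, Proposition \ref{ordinary} finishes the proof. So let $\epsilon=1$, and place in $L$ every prime $p\mid N$ with $a_p=1$. If $Mt>1$ and $Lt>1$, the same proposition applies. Two cases remain.

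\emph{Suppose that $Mt=1$.} If $N=p^k$, applying $U_p^{k-1}$ gives a congruence at level $p$. By \cite[II.9.7]{Maz}, $\ell$ divides the numerator of $(p-1)/12$, which generates $\fc$.

If $N$ is not a prime power, choose a prime $p'\nmid6\ell N$ with $\ell\nmid(p'^2-1)/24$. Applying $1-V_{p'}$ gives a congruence for the datum of level $Np'$ with $M=p'$. Proposition \ref{ordinary} then shows that some $p\mid N$ is $1$ modulo $\ell$. Moving this $p$ from $L$ to $M$ gives a fitting datum with $Mt>1$ and $Lt>1$.

\emph{Suppose that $Lt=1$.} We show that this cannot happen. Here $\ell\nmid N$, and no prime factor of $N$ is $1$ modulo $\ell$, so $\ell$ is odd. Let $\mathsf E_k$ be the Eisenstein series of level one with constant term $1$. There is a cusp form $g$ over $\Z$ with
\[
-24g\equiv\prod_{p\mid N}(1-V_p)\mathsf E_2\pmod{24\ell}.
\]
The series $dV_d\mathsf E_2-\mathsf E_2$ are modular, and $\prod_{p\mid N}(1-p^{-1})$ is a unit at $\ell$. Hence $\mathsf E_2\equiv G\pmod{3\ell}$ for some $G\in M_2(\Ga_0(N),\Z_{(\ell)})$.

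If $\ell\ge5$, the $q$-expansion principle \cite{Ka} gives $\mathsf E_{\ell+1}=G\,\mathsf E_{\ell-1}$ as forms modulo $\ell$. This is impossible, since $\mathsf E_{\ell+1}$ and $\mathsf E_{\ell-1}$ have no common zero \cite[\S1]{Se}.

If $\ell=3$, then $\mathsf E_4^2\equiv\mathsf E_2$ and $\mathsf E_6\equiv1\pmod9$. So $\mathsf E_4^2=G\,\mathsf E_6$ as forms modulo $9$. Evaluate this identity on the curve $y^2=x^3+bx^2+x$ over $W(\overline\F_3)[[b]]$, which admits a level $N$ structure. Its invariants are $c_4=16(b^2-3)$ and $c_6=-64b^3+288b$. We find that $b^3$ divides $b^4-6b^2$ modulo $9$, which is false.

\subsection{The case $a_\ell=0$, $r=1$}\label{case2}
By (ii), the eigenvalues away from $\ell$ occur at level $N/\ell$. There \S\ref{case1} provides a datum with $v(\fc)>0$. Adjoining $\ell$ to $M$ gives a fitting datum of level $N$, and changes neither $v(\fb)$ nor $v(\fd)$.

\subsection{Two lemmas for $r=2$}

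\begin{lemma}\label{eta}
Suppose that $\ell\ge5$, $r=2$, $\vp=\kappa$ and $L=t=1$. Then $v(\fj)\le v(\fb)$.
\end{lemma}

\begin{proof}
The only non-zero residues of $E$ are at the cusps $u/\ell$. They equal $\kappa(u)\delta_0$, where $v(\delta_0)=v(\fb)-\frac12$.

The function $h=\eta(z)/\eta(\ell^2z)$ on $X_0(\ell^2)$ is integral, and its only pole is $\infty$. By the transformation law of $\eta$, the value $h(1/\ell)\in\Q(\zeta_\ell)$ is $\sqrt\ell$ times a root of unity. So $h(1/\ell)=\tau(\kappa)w$ for a unit $w$. The values $h(u/\ell)$ are its Galois conjugates, and all conjugates of $w$ are congruent modulo $1-\zeta_\ell$. Hence $\sum_u\kappa(u)h(u/\ell)$ has valuation $\frac12$.

On differentials, $U_\ell$ is the trace to $X_0(N/\ell)$ along $z\mapsto\ell z$. So the sum of the residues of $U_\ell(hF)$ at the far cusps is $\delta_0j^{-1}\sum_u\kappa(u)h(u/\ell)$, which has valuation $v(\fb)-v(\fj)$. This sum is integral, by the residue theorem and Lemma \ref{max}(1).
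\end{proof}

\begin{lemma}\label{small}
Let $p$ be a prime. Suppose that $\ell=2$ and $p\equiv3\pmod8$, or that $\ell=3$ and $p\equiv2,5\pmod9$. Then $\T(\ell^2p)$ has no maximal ideal $\m$ of characteristic $\ell$ with $\rho_\m=1\oplus\omega$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the ideal generated by $\ell$ and the $T_{p'}-2$, in the abstract Hecke algebra of the primes $p'\equiv1\pmod\ell$ with $p'\ne p$. We show that $\mathfrak n$ does not occur in $S_2(\Ga_0(\ell^2p))$.

First, it does not occur in $S_2(\Ga_0(\ell p))$. Otherwise there would be a maximal ideal whose representation is unipotent over $\Q(\zeta_\ell)$, and hence reducible. By \S\S\ref{case1}--\ref{case2} there would be a datum of level $\ell p$ with $v(\fc)>0$. But the three data $(M,L)=(1,\ell p)$, $(\ell,p)$, $(p,\ell)$ all have $v(\fc)=0$.

The map $z\mapsto z/\ell$ identifies $S_2(\Ga_0(\ell^2p))$ with $S_2(\Ga(\ell)\cap\Ga_0(p))$. The group $\mathrm{PSL}_2(\F_\ell)$, which is $S_3$ or $A_4$, acts on this space and commutes with the $T_{p'}$. Each of its irreducible representations either has a non-zero vector fixed by the upper triangular subgroup, or is a character $\nu$ of order $\ell$. The first kind is excluded by the previous paragraph.

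For the second kind, put $\Ga=\Ga_0(p)/\{\pm1\}$ and $A=\Z_\ell[\nu]$, and let $\varpi$ be a uniformizer of $A$. By the Eichler--Shimura isomorphism, it suffices to show that $X=H^1(\Ga,A(\nu))_{\mathfrak n}$ is finite.

The group $\Ga$ is a free product of cyclic groups and has no element of order $\ell$. So $H^1(\Ga,\F_\ell)=H^1(\Ga,\Z_\ell)/\ell$. Since $X_0(p)$ has two cusps and $\mathfrak n$ does not occur in its cusp forms, $H^1(\Ga,\F_\ell)_{\mathfrak n}$ has dimension one. As $\nu\equiv1\pmod\varpi$, the space $X/\varpi X$ embeds in it. Thus $X$ is a cyclic $A$-module. Its $\varpi$-torsion is $H^0(\Ga,\F_\ell)_{\mathfrak n}\neq0$, so $X$ is finite.
\end{proof}

\subsection{The case $a_\ell=0$, $r\ge2$}
The prime $\ell$ may now divide $M$, $t$ or $f$. Put $N'=N/\ell^r$, and let $\Pi\ge0$ be the valuation of
\[
\prod_{p\mid fMt,\ p\ne\ell}\bigl(p^2-\xi(p)\bigr)\prod_{p\mid L}\bigl(p-1,\ \xi(p)-1\bigr).
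\]

\emph{Both characters are ramified at $\ell$.} Then $\ell\ge5$, and we can label the characters so that $\vp_\ell=\omega^i$ with $\frac{\ell+1}2\le i\le\ell-2$. By Stickelberger's theorem, $\tau(\bp)^2/\tau(\bar\xi)$ has valuation $1$. So
\[
v(\fb)=r-1+v(B_{2,\bar\xi})+\Pi .
\]
As $\xi$ has order prime to $\ell$, we have $v(B_{2,\bar\xi})\ge0$ unless $\xi=\omega^2$, and then $v(B_{2,\bar\xi})=-1$ \cite{Ca}. We are done unless $r=2$, $\xi=\omega^2$ and $\Pi=0$. These conditions force $f=\ell$, $Mt=1$ and $\vp=\omega\kappa$, so that $a_p=p\kappa(p)$ for all $p\mid N'$. The datum with character $\kappa$ and $M=\rad(N')$ then fits, and Lemma \ref{eta} applies.

In the remaining cases we label the characters so that $\epsilon$ is unramified at $\ell$.

\emph{$\epsilon\ne1$.} Place $\ell$ in $M$. The ideal \eqref{b} for $E_\vp$ at level $f^2$ is integral at $v$, by Theorem \ref{A}. Hence $v(\fb)\ge r-1>0$.

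\emph{$\epsilon=1$ and $\ell\ge5$.} If $a_p\in\{0,1\}$ for some $p\mid N'$, we can place $\ell$ in $M$ and have $Lt>1$. Then $v(\fb)\ge r-1$. Otherwise take $t=\ell$ and $M=\rad(N')$, so that $v(\fb)\ge r-2$. If $r=2$, twist by $\kappa$ as in \S\ref{twist} and apply Lemma \ref{eta}.

\emph{$\epsilon=1$ and $\ell=3$.} A datum with $\vp=1$ and $3\mid M$ has $v(\fb)=r-2+\Pi$. There is such a fitting datum with $\Pi>0$, unless all $p\mid N'$ are $2$ modulo $3$ and their eigenvalues $a_p$ are all equal to $1$ or all equal to $-1$. Assume that we are in this situation. A datum with character $\omega$ has $v(\fb)=r-3+\Pi$.
\begin{itemize}
\item Let $r\ge3$. If all the $a_p$ are $-1$, or if $N'=1$, take the character $\omega$ and $L=\rad(N')$. This datum is exceptional, and $v(\fc)=r-2$. Otherwise take $\vp=1$ and $M=3$, which gives $v(\fb)=r-2$.
\item Let $r=2$. Then $N'>1$, since $X_0(9)$ has genus zero. Take $M=\rad(N')$, with $(\vp,t)=(1,3)$ if the $a_p$ are $-1$, and $(\vp,t)=(\omega,1)$ if they are $1$. Then $v(\fb)=\Pi-1$. This is positive unless $N'=p^k$ with $p\equiv2,5\pmod9$. In that case $U_p^{k-1}$ lowers the level to $9p$, contradicting Lemma \ref{small}.
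\end{itemize}

\emph{$\epsilon=1$ and $\ell=2$.} An odd prime $p\mid N$ with $a_p\ne0$ can be placed in either $L$ or $M$.
\begin{itemize}
\item Suppose that some odd $p\mid N$ has $a_p=0$, or that $N'$ has two prime factors. Then we can arrange $2\mid M$, $Lt>1$ and $\Pi\ge3$. This gives $v(\fb)=r-4+\Pi>0$.
\item Suppose that $N'=1$. Then $r\ge5$, since $X_0(16)$ has genus zero. Taking $t=2$ gives $v(\fc)=r-4$.
\item Suppose that $N'=p^k$ and $a_p=1$. The choice $(M,L)=(2,p)$ gives $v(\fb\fd)=r-3+v(p-1)$. The choice $(t,M)=(2,p)$ gives $v(\fb)=r-5+v(p^2-1)$. One of these is positive unless $r=2$ and $p\equiv3\pmod8$. In that case $U_p^{k-1}$ lowers the level to $4p$, contradicting Lemma \ref{small}.
\end{itemize}
This completes the proof of Theorem \ref{B}. \qed

\section{Explicit examples}

\begin{example}
Take $N=725=5^2\cdot29$ and let $\vp$ be the quadratic character modulo $5$. Theorem \ref{A} gives $C(E)\simeq\Z/840\Z$ for $M=29$, and $C(E)\simeq\Z/28\Z$ for $L=29$. After inverting $6N$, only the factor $7$ found in \cite{BKM} remains.
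\end{example}

\begin{example}
Take $N=27$ with $\vp$ of conductor $3$, or $N=32$ with $\vp$ of conductor $4$. In both cases $\fb=\Z$ and $E$ is exceptional. So $C(E)$ has order $3$ and $2$ respectively, and it lies in the Shimura subgroup.
\end{example}

\begin{example}
Take $N=49$ and let $\vp$ be cubic. Then $\fb=\cO$, so $C(E)=0$. At the prime above $7$ where $\vp=\omega^2$, however, Theorem \ref{C}(3) gives $v(\fj)=1$. The resulting maximal ideal lies in the support of the group, of order $7$, associated with the character $\omega^5$. Thus the series in Theorem \ref{B} cannot be an arbitrary lift of $\m$.
\end{example}

\begin{example}\label{ex29}
Take $N=2\cdot29^2$ and $M=2$, and let $\vp$ have conductor $29$ and order $7$. Put $\zeta=\bar\xi(2)$. At the primes above $2$, the ideal $\fc$ is generated by
\[
\frac{B_{2,\bar\xi}}4=-\frac1{29}\sum_{a=1}^{14}\bar\xi(a)\frac{a(29-a)}2\equiv\zeta+\zeta^2+\zeta^4=\frac{-1\pm\sqrt{-7}}2\pmod2 .
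\]
So exactly one of the two primes of $\Z[\zeta_7]$ above $2$ divides $\fc(E)$. The other one divides $\fc(\overline E)$, where $\overline E$ is the complex conjugate series. But $E\equiv\overline E\pmod2$, so both primes divide $\fj(E)$. The exception in Theorem \ref{C}(1) is therefore necessary.
\end{example}

\end{document}
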